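\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\newtheorem{theorem}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem*{Cor}{Corollary}
\numberwithin{equation}{section}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}
\title[The size of the error in the zero-counting formula]{The size of the error in the zero-counting formula for abelian number fields of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For abelian fields of conductor $q$ and degree $n_K=q^{1-o(1)}$, the error in the zero-counting formula for the Dedekind zeta-function, up to height $q^{1/4}$, is shown to have maximal order $n_K(\log q)^{1/2+o(1)}$. The upper and lower bounds are both unconditional. The general bound known under the Generalised Riemann Hypothesis is $n_K\log q/\log\log q$.
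\end{abstract}

\maketitle

\section{Introduction and Results}
Let $\chi$ be a Dirichlet character modulo $q$, induced by the primitive character $\chi^*$ of conductor $f$. Let $K$ be a number field of degree $n_K$ and absolute discriminant $d_K$. Write $N(T,\chi)$ and $N_K(T)$ for the number of zeroes $\beta+i\gamma$ of $L(s,\chi^*)$ and of $\zeta_K(s)$ with $0<\beta<1$ and $|\gamma|\le T$, and put
\[
E(T,\chi)=N(T,\chi)-\frac{T}{\pi}\log\frac{fT}{2\pi e},\qquad
E_K(T)=N_K(T)-\frac{T}{\pi}\log\Big\{d_K\Big(\frac{T}{2\pi e}\Big)^{n_K}\Big\}.
\]
The aim of this paper is to find how large $E_K(T)$ can be when $K$ is a large subfield of a cyclotomic field. Throughout, $q$ is sufficiently large, $\LL=\log q$ and $\LL_2=\log\log q$.

\begin{theorem}\label{T1}
Fix $0<\epsilon<\frac13$. Let $X$ be a coset of a subgroup of index $h=q^\kappa$ in the group of characters modulo $q$, where $\kappa\le\frac13-\epsilon$. Put
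\[
\BB=\big(\sqrt{\log h}+\LL_2\big)\LL^{(1+\epsilon)\kappa}.
\]
Then, for $0<T\le q^{1/4}$,
\[
\frac1{|X|}\sum_{\chi\in X}E(T,\chi)^2\ll_\epsilon(\BB\LL_2)^2 .
\]
\end{theorem}

\begin{theorem}\label{T2}
\textup{(a)} Let $K\subset\Q(\zeta_q)$ and $h=[\Q(\zeta_q):K]=q^\kappa$, with $\kappa\le\frac13-\epsilon$. Then
\[
E_K(T)\ll_\epsilon n_K\BB\LL_2\qquad(0<T\le q^{1/4}).
\]
In particular $E_K(T)\ll n_K(\sqrt{\log h}+\LL_2)\LL_2$ whenever $\log h\le\LL/\LL_2$.

\textup{(b)} There are infinitely many $q$ with the following property. For every $z$ with $\LL_2^{12}\le z\le\LL/\LL_2^{12}$ there is a field $K\subset\Q(\zeta_q)$ with $\log[\Q(\zeta_q):K]\le z$ and
\[
\max_{1\le T\le\LL}|E_K(T)|\ge n_K\sqrt z\,\LL_2^{-6}.
\]
\end{theorem}

For these moduli, therefore, the largest error is determined up to a power of $\log\log q$, for each bound $z$ in the stated range. The top of the range gives the following.

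\begin{Cor}
Let $K$ run through abelian fields of conductor $q\to\infty$ and degree $n_K=q^{1-o(1)}$. Then
\[
\max_{1\le T\le q^{1/4}}|E_K(T)|\le n_K(\log q)^{1/2+o(1)}=\frac{\log d_K}{(\log\log d_K)^{1/2+o(1)}},
\]
and there is such a sequence of fields for which equality holds.
\end{Cor}

The Generalised Riemann Hypothesis (GRH) allows one to treat smaller fields.

\begin{theorem}\label{T3}
Assume GRH for Dirichlet $L$-functions, and fix $\frac12<\theta<1$. If $K\subset\Q(\zeta_q)$ and $n_K\ge q^\theta$, then $E_K(T)\ll_\theta n_K(\log q)^{1/(2\theta)}$ for $1\le T\le q$.
\end{theorem}

For $T\ge1$ and every $K$, Trudgian \cite{Tr} bounded $|E_K(T)|$ by $D_1(\log d_K+n_K\log T)+D_2n_K+D_3$, with explicit constants. These have been reduced in \cite{HSW,Am,BW}; one may take $D_1=0.1892$ by \cite{BW}. On GRH, the uniform version of Littlewood's bound \cite{CCM,CF} gives $E_K(T)\ll n_K\LL/\LL_2$ for the fields and heights considered here. In the setting of the Corollary this is $\log d_K/\log\log\log d_K$. Theorems \ref{T2} and \ref{T3} save a power of $\log q$ over all of these: see Table \ref{Tab}. A proof of GRH has recently been announced \cite{Al}. No use is made of it here; it would remove the hypothesis from Theorem \ref{T3}.

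\begin{table}[h]
\caption{Upper bounds for $|E_K(T)|/n_K$ when $K\subset\Q(\zeta_q)$, $n_K\ge q^\theta$ and $1\le T\le q^{1/4}$}\label{Tab}
\centering
\begin{tabular}{l l l l}
\hline\hline
Source & Order of the bound & Range & Hypothesis\\ \hline
\cite{Tr,HSW,Am,BW} & $\log q$ & all $K$ & none\\
\cite{CCM,CF} & $\log q/\log\log q$ & all $K$ & GRH\\
Theorem \ref{T2} & $(\log q)^{3/2-\theta+\epsilon}$ & $\theta>2/3$ & none\\
Theorem \ref{T3} & $(\log q)^{1/(2\theta)}$ & $\theta>1/2$ & GRH\\
\hline\hline
\end{tabular}
\end{table}

The closest earlier work is that of Selberg \cite{Se}, who averaged $\arg L(\frac12+iT,\chi)$ over all characters to a prime modulus. For $K=\Q(\zeta_q)$ with $q$ prime he obtained, in effect, $E_K(T)\ll n_K$, which is sharper than Theorem \ref{T2}(a) in that case. Theorem \ref{T2}(b) shows that his bound does not extend to large subfields. Moments of $L(\frac12,\chi)$ over subgroups, to prime moduli, were studied by Munsch and Shparlinski \cite{MS}. The use of product sets of fractions to count the small elements of a subgroup is found there and in Bourgain, Konyagin and Shparlinski \cite{BKS}. What is needed here is a form of that device which is uniform in the number of factors.

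In \S\ref{S2} the Backlund--Jensen method of \cite{Tr} is combined with a mollifier, in the manner of Bohr, Landau and Selberg, and applied on a chain of small discs. Fractions in a subgroup are counted in \S\ref{S3}. The proof of Theorem \ref{T1} occupies \S\ref{S4}, and the remaining results are proved in \S\ref{S5}.

The exponent $\frac12$ is the one that Farmer, Gonek and Hughes \cite{FGH} predict for a single $L$-function. Their conjecture is not settled here: the method gives no improvement for an individual character, or for fields with $n_K\le q^{1/2}$. It would be interesting to know whether the exponent $\frac12$ persists for fixed $\theta<1$.

\section{Estimating $E(T,\chi)$}\label{S2}
The following facts are classical (see \cite[Ch.~5]{IK} and \cite[\S2]{Tr}). If $\chi$ is nonprincipal, $T>0$, and $\pm T$ are not ordinates of zeroes, then
\begin{equation}\label{arg}
E(T,\chi)=\frac1\pi\big\{\arg L(\tfrac12+iT,\chi^*)-\arg L(\tfrac12-iT,\chi^*)\big\}+O(1),
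\end{equation}
the arguments being defined by continuous variation from $\sigma=+\infty$. For every $\chi$, each of $E(T,\chi)$, $\arg L(\frac12+iT,\chi^*)$ and the number of zeroes with $|\gamma-T|\le1$ is $O(\log q(|T|+2))$.

\begin{Lem}[Backlund--Jensen]\label{BJ}
Let $g$ be holomorphic for $|s-s_0|\le r$, and let $|g(s)|\le e^A|g(s_0)|$ there, with $A\ge1$. If $g$ does not vanish on the segment from $s_0$ to $s_0-r/2$, then $\arg g$ changes by $O(A)$ along it.
\end{Lem}
\begin{proof}
One may take $g(s_0)=1$. By Jensen's formula, $\frac12\{g(s_0+w)+\overline{g(s_0+\bar w)}\}$ has at most $A/\log2$ zeroes in $|w|\le r/2$. These include the zeroes of $\Re g$ on the segment, and on an interval free of such zeroes $\arg g$ changes by at most $\pi$.
\end{proof}

For nonprincipal $\chi$ write $L(s)=L(s,\chi^*)$, and put
\[
P(s)=\prod_{p\mid q}\big(1-\chi^*(p)p^{-s}\big),\qquad M(s)=P(s)\sum_{m\le\sqrt q}\mu(m)\chi(m)m^{-s}.
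\]
For real $T$ let $B=B(T,\chi)$ be the least number $B\ge1$ such that
\begin{equation}\label{Bdef}
|L(\tfrac12+iu)|+|M(\tfrac12+iu)|\le\exp\{B+(u-T)^2\}\quad\text{for all real }u.
\end{equation}

\begin{Lem}\label{point}
Let $|T|\le2q^{1/4}$. Every zero $\beta+i\gamma$ of $L(s)$ with $0<\beta<1$ and $|\gamma-T|\le1$ satisfies $|\beta-\frac12|\ll B/\LL$. If $T$ is not an ordinate, then $\arg L(\frac12+iT)\ll B\LL_2$.
\end{Lem}
\begin{proof}
Let $F=LM-1$. Since $L(s)P(s)=L(s,\chi)$, the Dirichlet series of $F$ is supported on $m>\sqrt q$, and its $m$th coefficient is at most $m$ in modulus. Hence $F\ll q^{-1/2}$ on $\sigma=3$. By (\ref{Bdef}), $F(s)e^{2(s-iT)^2}\ll e^{2B}$ on $\sigma=\frac12$. The three-lines theorem gives
\[
F(s)\ll e^{2B}q^{-(\sigma-1/2)/5}\qquad(\tfrac12\le\sigma\le3,\ |t-T|\le1).
\]
Put $\delta=C_0B/\LL$, with $C_0$ a large constant. If $\delta>\frac12$ the lemma follows from the classical bounds, so suppose that $\delta\le\frac12$. Then
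\begin{equation}\label{half}
|L(s)M(s)|\ge\tfrac12\qquad(\tfrac12+\delta\le\sigma\le3,\ |t-T|\le1).
\end{equation}
The zeroes are symmetric about the critical line, so this proves the first assertion.

The maximum principle, applied to $L(s)e^{(s-iT)^2}$ and $M(s)e^{(s-iT)^2}$, shows that $L(s),M(s)\ll e^B$ for $\frac12\le\sigma\le3$ and $|t-T|\le2$. For $\frac12-\delta\le\sigma\le\frac12$ and $|t-T|\le2$, the functional equation then gives $L(s)\ll q^{2\delta}e^B=e^{O(B)}$.

Let $s_j=\frac12+2^j\delta+iT$ for $0\le j\le J$, where $\frac58<2^J\delta\le\frac54$. Then $J\ll\LL_2$, and $|L(s_j)|\gg e^{-B}$ by (\ref{half}). Apply Lemma \ref{BJ} to the disc of centre $s_j$ and radius $2^j\delta$ for $1\le j\le J$, and to the disc of centre $s_0$ and radius $2\delta$. The resulting segments join $s_J$ to $\frac12+iT$, and $\arg L$ changes by $O(B)$ on each. Finally $|\arg L(s_J)|\le\log\zeta(\frac98)$.
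\end{proof}

It remains to bound $B(T,\chi)$ on average.

\section{Fractions in a subgroup}\label{S3}
Let $H$ be a subgroup of $(\mathbb Z/q\mathbb Z)^\times$ of order $h$. Let $\GG$ be the group of positive fractions $a/b$ with $(ab,q)=1$ and $ab^{-1}\bmod q\in H$. For $r=a/b$ in lowest terms write $\|r\|=ab$, and put
\[
Q(Y)=\#\{r\in\GG:\|r\|\le Y\},\qquad \Sigma(Y,\sigma)=\sum_{r\in\GG,\ \|r\|\le Y}\|r\|^{-\sigma}.
\]
For $Y\ge1$ one has
\begin{equation}\label{Q}
Q(Y)\ll h(1+Y/q)\log2Y.
\end{equation}
To see this, fix $\nu\in H$ and a power of two $A\le Y$, and consider reduced fractions with $a\equiv\nu b\pmod q$, $A\le a<2A$ and $b\le Y/A$. For two distinct such fractions, $ab'-a'b$ is a non-zero multiple of $q$, so $|b/a-b'/a'|\ge q/(4A^2)$. As $0<b/a\le Y/A^2$, there are at most $1+4Y/q$ of them. Summing over $\nu$ and $A$ gives (\ref{Q}).

When $Y$ is small, (\ref{Q}) is poor. It can be improved by raising to a power.

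\begin{Lem}\label{power}
Let $0<\sigma_0\le\sigma\le\frac12$. There is a constant $C=C(\sigma_0)$ such that, for all $Y\ge1$ and all positive integers $k$,
\[
\Sigma(Y,\sigma)^k\le Q(Y^k)\exp\Big(\frac{Ck^{1/\sigma}}{\log2k}\Big).
\]
\end{Lem}
\begin{proof}
Colour each prime red or blue, independently and with equal probability. Call a reduced fraction $a/b$ \emph{good} if all prime factors of $a$ are red and all those of $b$ are blue. This has probability $2^{-\omega(ab)}$, where $\omega$ counts distinct prime factors. Hence there is a colouring for which
\[
\Sigma(Y,\sigma)\le\sum_{\substack{r\in\GG,\ \|r\|\le Y\\ r\text{ good}}}2^{\omega(\|r\|)}\|r\|^{-\sigma}.
\]
A product of good fractions is good, and no cancellation occurs in it. Also a good fraction $r$ is determined by $\|r\|$. Write $\tau_j$ for the $j$-fold divisor function. Since $2^{\omega(m)}\le\tau_2(m)$, taking the $k$th power gives
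\[
\Sigma(Y,\sigma)^k\le Q(Y^k)\max_{m\ge1}\tau_{2k}(m)m^{-\sigma}.
\]
Now $\tau_{2k}(p^j)p^{-j\sigma}\le(2kp^{-\sigma})^j\le1$ if $p>(2k)^{1/\sigma}$. For every $p$ it is at most $(1-p^{-\sigma})^{-2k}$. So the logarithm of the maximum is
\[
\ll k\sum_{p\le(2k)^{1/\sigma}}p^{-\sigma}\ll\frac{k^{1/\sigma}}{\log2k}.\qedhere
\]
\end{proof}

\begin{Lem}\label{Gal}
Let $h=q^\kappa$ with $\kappa\le\frac13-\epsilon$. Then $\log\Sigma(q^{4/3},\frac12)\ll_\epsilon\BB$.
\end{Lem}
\begin{proof}
Put $\ell=\log h+2\LL_2$, so that $Q(q)\le e^\ell$ by (\ref{Q}), and $\ell\le\LL$. Define
\[
\sigma=\frac12-(1+\epsilon)\Big(\frac\ell\LL+\frac1{\LL_2}\Big),\qquad k_1=c\LL^\sigma,\qquad k_0=\big\lfloor\min(k_1,\sqrt\ell)\big\rfloor,
\]
where $c$ is a small positive constant. Then $\sigma\ge\frac17$ and $k_1\asymp\LL^{1/2-(1+\epsilon)\kappa}$. With $C=C(\frac17)$, and $c$ small enough,
\begin{equation}\label{k1}
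\frac{Ck^{1/\sigma}}{\log2k}\le\frac\LL{\LL_2}\qquad(1\le k\le k_1),
\end{equation}
as one sees by treating $k\le\LL^{\sigma/2}$ and $k>\LL^{\sigma/2}$ separately.

Lemma \ref{power}, with exponent $\frac12$ and $k=k_0$, gives
\[
\log\Sigma(q^{1/k_0},\tfrac12)\ll\frac\ell{k_0}+k_0\ll\sqrt\ell+\frac\ell{k_1}\ll\sqrt\ell\,\LL^{(1+\epsilon)\kappa}\ll\BB.
\]
The other fractions lie in $O(\LL)$ blocks $Y/2<\|r\|\le Y$ with $q^{1/k_0}<Y\le q^{4/3}$. Let $A(Y)$ be the sum of $\|r\|^{-1/2}$ over a block. It suffices to show that $A(Y)\ll1$. Put $J=\lceil1/\epsilon\rceil$ and $k=\lfloor\LL/\log Y\rfloor$. Note that $A(Y)\le2Y^{\alpha-1/2}\Sigma(Y,\alpha)$ for $0<\alpha\le\frac12$.

\emph{Case 1: $q^{2/3}\le Y\le q^{4/3}$.} By (\ref{Q}),
\[
A(Y)\ll h\LL(Y^{-1/2}+Y^{1/2}/q)\ll h\LL q^{-1/3}\ll1.
\]

\emph{Case 2: $q^{1/J}<Y<q^{2/3}$.} Here $1\le k\le J$ and $Y^k\le q<Y^{k+1}$. Take $\alpha=\epsilon/(2J+1)$. By Lemma \ref{power} and (\ref{Q}),
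\[
\Sigma(Y,\alpha)^k\ll h\LL,\qquad\Sigma(Y,\alpha)^{k+1}\ll h\LL Y^{k+1}/q.
\]
Multiplying these gives $A(Y)^{2k+1}\ll h^2\LL^2Y^{1/2+\epsilon}/q\ll\LL^2q^{-\epsilon}\ll1$.

\emph{Case 3: $q^{1/k_0}<Y\le q^{1/J}$.} Here $J\le k\le k_1$, so $\LL/(1+\epsilon)\le k\log Y\le\LL$. Take $\alpha=\sigma$. By Lemma \ref{power} and (\ref{k1}),
\[
\Big(\frac{A(Y)}2\Big)^k\le\exp\Big\{-\Big(\frac12-\sigma\Big)\frac{\LL}{1+\epsilon}+\ell+\frac\LL{\LL_2}\Big\}=1.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S4}
The set $X$ is a coset of the group of characters trivial on some subgroup $H$ of order $h$. Write $\langle\,\cdot\,\rangle$ for the average over $\chi\in X$, and set $B(T,\chi)=1$ for the principal character.

\begin{Lem}\label{mean}
For $|T|\le2q^{1/4}$ one has $\langle B(T,\chi)^2\rangle\ll_\epsilon\BB^2$.
\end{Lem}
\begin{proof}
Let $\chi$ be nonprincipal, and put $R_\chi=\sum_{p\mid q,\ p\nmid f}p^{-1/2}$. Then $|P(s)|^{\pm1}\le e^{2R_\chi}$ for $\sigma\ge\frac12$.

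\emph{Reduction to Dirichlet polynomials.} Let $s=\frac12+iu$. If $|u-T|>\LL$, then $|L(s)|+|M(s)|\ll q(|u|+2)\ll e^{(u-T)^2}$. Suppose then that $|u-T|\le\LL$. The approximate functional equation \cite[Thm 5.3]{IK} gives
\[
|L(s)|\le2\Big|\sum_m\frac{\chi^*(m)}{m^s}V\Big(\frac m{\sqrt f}\Big)\Big|,\qquad
V(y)=\frac1{2\pi i}\int_{(c)}y^{-w}e^{w^2}\frac{g(s+w)}{g(s)}\frac{dw}w.
\]
Here $c>0$, and $g(s)=\pi^{-s/2}\Gamma(\frac{s+a}2)$, where $a\in\{0,1\}$ is the parity of $\chi$. By Stirling's formula $g(s+w)/g(s)\ll(|u|+2)^{c/2}e^{O(|\Im w|)}$ for $0<c\le10$.

Taking $c=10$ gives $V(m/\sqrt f)\ll(q^{5/8}/m)^{10}$. Thus the terms with $m>q^{2/3}$ contribute $O(1)$ in absolute value. Write $m=dm'$, where $d$ is composed of primes dividing $q$ and $(m',q)=1$, and discard the terms with $m'>q^{2/3}$. In what remains take $c=1/\LL$. The sum over $d$ equals $1/P(s+w)$, and so
\[
L(s)\ll1+\LL e^{2R_\chi}\int_{\mathbb R}\Big|\sum_{m\le q^{2/3}}\chi(m)m^{-1/2-1/\LL-i(u+v)}\Big|e^{-v^2/2}\,dv.
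\]
Next let $D=M/P$. By Cauchy's theorem $2\pi iD(s)$ is the difference of the integrals of $D(s+w)e^{w^2}/w$ along $\Re w=\pm1/\LL$. Altogether
\[
|L(s)|+|M(s)|\ll1+\LL e^{2R_\chi}\sum_{j=1}^3\int_{\mathbb R}|D_j(u+v,\chi)|e^{-v^2/2}\,dv,
\]
where $D_j(v,\chi)=\sum_{m\le q^{2/3}}c_j(m)\chi(m)m^{-1/2-iv}$, with bounded coefficients $c_j(m)$ that do not depend on $\chi$. Since $(u-T)^2+v^2/2\ge(u+v-T)^2/3$, it follows that
\begin{equation}\label{Bb}
B(T,\chi)\ll\LL_2+R_\chi+\log(e+I_\chi),\quad I_\chi=\sum_{j=1}^3\int_{\mathbb R}|D_j(v,\chi)|e^{-(v-T)^2/3}\,dv.
\end{equation}

\emph{The average of $I_\chi$.} For $(mm',q)=1$, the average $\langle\chi(m)\overline{\chi(m')}\rangle$ vanishes unless $m/m'\in\GG$. Removing the greatest common divisor of $m$ and $m'$ gives
\[
\langle|D_j(v,\chi)|^2\rangle\ll\LL\,\Sigma(q^{4/3},\tfrac12).
\]
Hence $\langle I_\chi\rangle\le e^{O(\BB)}$, by Cauchy--Schwarz and Lemma \ref{Gal}. The function $\log^2(e+x)$ is concave for $x\ge0$, so $\langle\log^2(e+I_\chi)\rangle\ll\BB^2$.

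\emph{The average of $R_\chi$.} Write $(\mathbb Z/q\mathbb Z)^\times=\prod_{p\mid q}U_p$ by the Chinese remainder theorem. One has $p\nmid f$ exactly when $\chi$ is trivial on $U_p$. The proportion of $\chi\in X$ with this property is at most $|H\cap U_p|/|U_p|$.

Since $\prod_p|H\cap U_p|\le h$, at most $\log h/\log2$ primes have $H\cap U_p$ nontrivial. They contribute $O(\sqrt{\log h})$ to each $R_\chi$. For each other prime the proportion is at most $1/(p-1)$. By Minkowski's inequality
\[
\langle R_\chi^2\rangle^{1/2}\ll\sqrt{\log h}+\sum_{p\mid q}\frac1{\sqrt{p(p-1)}}\ll\sqrt{\log h}+\LL_2.
\]
The lemma now follows from (\ref{Bb}).
\end{proof}

By (\ref{arg}) and Lemma \ref{point}, $E(T,\chi)\ll\{B(T,\chi)+B(-T,\chi)\}\LL_2$ for nonprincipal $\chi$, provided that $\pm T$ are not ordinates. The principal character contributes $O(\LL^2/|X|)=O(1)$ to the mean square. Lemma \ref{mean} therefore gives Theorem \ref{T1} for all but finitely many $T\in(0,2q^{1/4}]$. The excluded values in $(0,q^{1/4}]$ follow because $E(T,\chi)$ is continuous from the right. \qed

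\section{The Dedekind zeta-function}\label{S5}
Let $K\subset\Q(\zeta_q)$ be the fixed field of $H\subset(\mathbb Z/q\mathbb Z)^\times$, and let $X$ be the group of characters trivial on $H$. Write $n=n_K=|X|=\varphi(q)/h$. Then $\zeta_K(s)=\prod_{\chi\in X}L(s,\chi^*)$, and $d_K$ is the product of the conductors. Hence
\[
E_K(T)=\sum_{\chi\in X}E(T,\chi),
\]
and Theorem \ref{T2}(a) follows from Theorem \ref{T1} by Cauchy--Schwarz.

The other results use the explicit formula \cite[Thm 5.12]{IK}. Write $-\zeta_K'/\zeta_K(s)=\sum\Lambda_K(m)m^{-s}$, so that $0\le\Lambda_K(m)\le n\Lambda(m)$. For a prime $p\nmid q$, $\Lambda_K(p)$ is $n\log p$ if $p\bmod q\in H$, and is zero otherwise. Let $\Phi$ be even, holomorphic and $O((1+|w|)^{-2})$ in a strip $|\Im w|\le c$ with $c>\frac12$. Put $\widehat\Phi(u)=\int\Phi(t)e^{-itu}\,dt$. Then
\begin{equation}\label{EF}
\sum_\rho\Phi\Big(\frac{\rho-\frac12}i\Big)=2\Phi\Big(\frac i2\Big)+\int_0^\infty\Phi(t)\Theta'(t)\,dt-\frac1\pi\sum_m\frac{\Lambda_K(m)}{\sqrt m}\widehat\Phi(\log m).
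\end{equation}
Here $\Theta(T)$ is $2/\pi$ times the change in argument of $d_K^{s/2}$ times the gamma factor of $\zeta_K$, as $s$ moves from $\frac12$ to $\frac12+iT$. By Stirling's formula, for all $T>0$,
\begin{equation}\label{Th}
N_K(T)-\Theta(T)=E_K(T)+O(n),\qquad\Theta'(T)\ll n\log q(T+2).
\end{equation}

\subsection{Proof of Theorem \ref{T2}(b)}
The plan is to make many small primes split completely at little cost in the degree.

\emph{The modulus.} Let $\lambda(q)$ be the exponent of $(\mathbb Z/q\mathbb Z)^\times$. Erd\H os, Pomerance and Schmutz \cite[Thm 1]{EPS} showed that there are a constant $c$ and infinitely many $q_0$ with $\lambda(q_0)\le(\log q_0)^{c\log\log\log q_0}$.

Let $q$ be the part of $q_0$ composed of primes greater than $\frac1{10}\log q_0$. If $p^a\mid q_0$ with $a\ge2$, then $p^{a-2}\mid\lambda(q_0)$. The product of the primes up to $x$ is at most $4^x$. Hence $q_0/q\le\lambda(q_0)4^{(\log q_0)/5}\le q_0^{1/2}$. This gives infinitely many $q$ that have no prime factor below $\LL/10$ and satisfy $\lambda(q)\le\exp(\LL_2^2)$.

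\emph{The field.} Put $W=\lceil\LL_2^7\rceil$. The interval $[Wz,2Wz]$ contains $\gg Wz/\LL_2$ primes. None of them divides $q$, since $2Wz<\LL/10$. Divide the interval into $W$ pieces of length $z$. One of the pieces, $[y,y+z]$ say, contains a set $\mathcal P$ of $\lfloor z/\LL_2^2\rfloor$ primes.

Let $H$ be generated by $\mathcal P$, and let $K$ be its fixed field. Then $h\le\lambda(q)^{|\mathcal P|}\le e^z$, as required. The range of $z$ shows that $\BB\ll\sqrt z$, with $\epsilon=\frac16$. Note also that $y\asymp Wz$ and $\log y\ll\LL_2$.

\emph{The sum over primes.} In (\ref{EF}) take $\Phi(t)=e^{-(t/W)^2}\cos(t\log y)$, for which
\[
\widehat\Phi(u)=\frac{\sqrt\pi\,W}2\Big\{e^{-W^2(u-\log y)^2/4}+e^{-W^2(u+\log y)^2/4}\Big\}\ge0.
\]
For $p\in\mathcal P$ one has $0\le\log p-\log y\le1/W$. All terms being non-negative,
\begin{equation}\label{Z}
\sum_m\frac{\Lambda_K(m)}{\sqrt m}\widehat\Phi(\log m)\gg\frac{nW|\mathcal P|\log y}{\sqrt y}\gg Z,\qquad\text{where }Z=\frac{n\sqrt{Wz}\,\log y}{\LL_2^2}.
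\end{equation}

\emph{The zeroes off the line.} Write $\rho=\frac12+b+i\gamma$. The zeroes are symmetric under $b\mapsto-b$, and by Taylor's theorem
\[
\Phi(\gamma-ib)+\Phi(\gamma+ib)-2\Phi(\gamma)\ll b^2\sqrt y\,(\log y)^2e^{-\gamma^2/(2W^2)}.
\]
For $|T|\le2q^{1/4}$, Lemmas \ref{point} and \ref{mean} give
\[
\sum_{|\gamma-T|\le1}b^2\ll\LL+\sum_{\chi\in X}\LL\,\frac{B(T,\chi)^2}{\LL^2}\ll\frac{nz}\LL,
\]
the first term accounting for the zeroes of $\zeta(s)$. Zeroes with $|\gamma|>q^{1/4}$ are negligible because of the Gaussian factor. So replacing the left side of (\ref{EF}) by $\sum_\rho\Phi(\gamma)$ causes an error
\[
\ll\sqrt y\,(\log y)^2\,\frac{Wnz}\LL\ll Z\,\frac{Wz\LL_2^3}\LL=o(Z).
\]
Also $\Phi(i/2)\ll\sqrt y=o(Z)$.

\emph{Conclusion.} Integrating by parts,
\[
\sum_\rho\Phi(\gamma)-\int_0^\infty\Phi(t)\Theta'(t)\,dt=-\int_0^\infty\Phi'(T)\{N_K(T)-\Theta(T)\}\,dT.
\]
Since $\Phi'(T)\ll e^{-T^2/(2W^2)}\log y$, it follows from (\ref{EF}), (\ref{Th}) and (\ref{Z}) that
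\[
Z\ll\log y\int_0^\infty\big(|E_K(T)|+n\big)e^{-T^2/(2W^2)}\,dT.
\]
Three parts of the right side are $o(Z)$.
\begin{itemize}
\item The term $n$ contributes $\ll nW\log y=Z\LL_2^2\sqrt{W/z}\ll Z\LL_2^{-1/2}$.
\item By Theorem \ref{T2}(a), the range $T\le1$ contributes $\ll n\sqrt z\,\LL_2\log y=Z\LL_2^3/\sqrt W\ll Z\LL_2^{-1/2}$.
\item The range $T>\LL$ is negligible, as $E_K(T)\ll n\log q(T+2)$.
\end{itemize}
Therefore
\[
\max_{1\le T\le\LL}|E_K(T)|\gg\frac Z{W\log y}\gg n\sqrt z\,\LL_2^{-11/2},
\]
which proves Theorem \ref{T2}(b). \qed

\subsection{Proof of the Corollary}
If $n=q^{1-o(1)}$ then $\kappa=o(1)$, and Theorem \ref{T2}(a) gives the upper bound. For the lower bound take $z=\LL/\LL_2^{12}$ in Theorem \ref{T2}(b). The field obtained has degree $q^{1-o(1)}$, and its conductor lies between its degree and $q$.

There are at most $x^2$ primitive characters of conductor at most $x$. So at least half of the characters of $K$ have conductor at least $\sqrt{n/2}$, while all have conductor at most $q$. Thus $\log d_K\asymp n\log q$ and $\log\log d_K\asymp\log q$, which gives the second form of the bound. \qed

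\subsection{A wider range under GRH}
To prove Theorem \ref{T3}, let $\Delta=c\LL$, where $c=c(\theta)\le1$ is a small positive constant. Let $\mathbf 1_T$ be the indicator function of $[-T,T]$. Selberg's majorant and minorant (see \cite{Va}) are even entire functions $\Phi_\pm$, admissible in (\ref{EF}), with $\widehat\Phi_\pm$ supported in $[-\Delta,\Delta]$. For real $t$ they satisfy
\[
\Phi_-(t)\le\mathbf 1_T(t)\le\Phi_+(t),\qquad\Phi_\pm(t)-\mathbf 1_T(t)\ll\big(1+\Delta\big||t|-T\big|\big)^{-2}.
\]
Consequently $\widehat\Phi_\pm(u)\ll1/|u|$, and $\Phi_\pm(i/2)\ll e^{\Delta/2}\le n$. Their use in the explicit formula follows \cite{GG}. On GRH, $N_K(T)$ lies between the sums $\sum\Phi_\pm(\gamma)$. So for $1\le T\le q$, (\ref{EF}) and (\ref{Th}) give
\begin{equation}\label{GRH}
E_K(T)\ll n+\sum_{2\le m\le q^c}\frac{\Lambda_K(m)}{\sqrt m\log m}\ll n\Big(\sqrt\LL+\sum_{\substack{p\le q^c\\ p\bmod q\in H}}\frac1{\sqrt p}\Big).
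\end{equation}
Here the primes dividing $q$ have contributed $O(n\sqrt\LL)$, and the higher prime powers $O(n\LL_2)$.

For $2\le y\le q^c$ let $\pi_H(y)$ count the primes $p\le y$ with $p\bmod q\in H$, and put $k=\lfloor\LL/\log y\rfloor$. Products of $k$ such primes are at most $q$, so distinct products give distinct elements of $H$. Hence
\[
(\pi_H(y)/k)^k\le h\le q^{1-\theta}\le y^{(1-\theta)(k+1)},
\]
so that
\[
\pi_H(y)\ll\LL\,y^{(1-\theta)(1+1/k)}.
\]
If $c$ is small, the exponent is less than $\frac12$ by a fixed amount. Thus the primes exceeding $e^{\sqrt\LL}$ contribute $O(1)$ to the last sum in (\ref{GRH}). For $y\le e^{\sqrt\LL}$ one has $y^{1/k}\ll1$, and so $\pi_H(y)\ll\min(y,\LL y^{1-\theta})$. The two bounds agree at $y=\LL^{1/\theta}$. Summing over dyadic ranges shows that the last sum in (\ref{GRH}) is $O(\LL^{1/(2\theta)})$, and Theorem \ref{T3} follows. \qed

\end{document}
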